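# A level one proof of the Doud–Jenkins divisibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doud and Jenkins proved that the coefficients of the canonical bases of weakly holomorphic modular forms of weights 4, 6, 8, 10 and 14 are highly divisible by 2, 3 and 5. Their proof uses forms on $\Gamma_0(p)$ and ends with machine computations. We give a short proof that stays in level one and can be checked by hand. It rests on five linear relations and on the congruences $E_4\equiv1 \pmod{240}$ and $E_6\equiv 1\pmod{504}$. The same relations determine exactly when the Doud–Jenkins bound is attained.

## 1. Introduction

Throughout, $k\in\{4,6,8,10,14\}$, $q=e^{2\pi i\tau}$, $\sigma_r(n)=\sum_{d\mid n}d^r$, and $v_p$ is the $p$-adic valuation. For each $m\ge1$ there is a unique weakly holomorphic modular form of weight $k$ on $\mathrm{SL}_2(\mathbb Z)$ of the shape
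$$f_{k,m}=q^{-m}+\sum_{n\ge1}a_k(m,n)q^n .$$

**Theorem A** (Doud–Jenkins [2, Theorem 1.3]). *Let $p\in\{2,3,5\}$, and let $m,n\ge1$ satisfy $v_p(m)\ne v_p(n)$. Put $e=(k-1)\max\{0,\,v_p(n)-v_p(m)\}$. Then*
$$v_p(a_k(m,n))\ \ge\ e+\epsilon_{k,p},$$
*where $\epsilon_{k,p}$ is given by the following table.*

| $k$ | 4 | 6 | 8 | 10 | 14 |
|---|---|---|---|---|---|
| $\epsilon_{k,2}$ | 7 | 7 | 8 | 8 | 7 |
| $\epsilon_{k,3}$ | 2 | 3 | 3 | 2 | 3 |
| $\epsilon_{k,5}$ | 1 | 1 | 1 | 1 | 1 |

### Previous work

Duke and Jenkins [4] proved that $v_p(a_k(m,n))\ge(k-1)v_p(n)$ for every prime $p\nmid m$. Theorem A sharpens this for small primes, in analogy with Lehner's congruences for the $j$-function [7].

To my knowledge, the only proof of Theorem A in the literature is the original one. It computes expansions of $f|U_p$ at the cusp $0$, constructs integral bases of $M_k(\Gamma_0(p))$, and tabulates fifteen pairs of auxiliary forms of negative weight. It then verifies the remaining congruences by computer. One verification involves 144 terms, many with coefficients of more than 290 digits.

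Later work treats other weights and levels. Doud, Jenkins and Lopez [3] handle $p=2$ in weights 12, 16, 18, 20, 22 and 26, using similar methods and taking Theorem A as an input. Griffin [5] proves congruences with divisor sums in weight 0, extending results of Kolberg and Aas. See [6] for a summary and for higher levels.

### What is new

The main contribution is the proof of Theorem A in §§2–3. It uses only textbook facts about level one. It needs no forms of higher level, no computer, and no result from [2], [4] or [7].

The proof also explains the table. Write $E_k=1+A_k\sum_{n\ge1}\sigma_{k-1}(n)q^n$ and put
$$C_k=A_k(A_k+744).$$
Then $\epsilon_{k,p}=v_p(C_k)$ in all fifteen cases.

In §4, which is not needed for Theorem A, we carry the argument one $p$-adic digit further. The result is a positive weight counterpart of Griffin's congruences, and it appears to be new.

**Theorem B.** *Under the hypotheses of Theorem A,*
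$$a_k(m,n)\equiv-p^{e}\,C_k\,\sigma_{k+1}(m)\,\sigma_{k-1}(n)\pmod{p^{\,e+\epsilon_{k,p}+1}} .$$
*Hence equality holds in Theorem A if and only if $p\nmid\sigma_{k+1}(m)\sigma_{k-1}(n)$. In particular, it holds whenever $m$ and $n$ are distinct powers of $p$.*

Two ingredients are known. Lemma 1 below combines the duality and the Hecke relations of Duke and Jenkins [4], and we prove it from scratch. Changing the weight by multiplying by an Eisenstein series congruent to 1 is a classical device [9], applied to related coefficients in [1] and [3, §7]. The new step is to use *second order* congruences, such as $(E_4-1)^2\equiv0 \pmod{2^8}$, to carry divisibility from the five forms $E_kj$ down to negative weight.

## 2. Two identities

Write $[q^n]F$ for the coefficient of $q^n$ in $F$. Put $Q=E_4$, $R=E_6$ and $E_0=1$. We use the following standard facts [8, Chapter VII].

**(a)** The form $\Delta=(Q^3-R^2)/1728=q\prod_{n\ge1}(1-q^n)^{24}$ has no zeros in the upper half plane, and $1/\Delta\in q^{-1}+\mathbb Z[[q]]$. Also $j=Q^3/\Delta=q^{-1}+744+O(q)$.

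**(b)** There are no nonzero cusp forms of weight $k$. So a weakly holomorphic form of weight $k$ is determined by its coefficients of $q^n$ for $n\le0$. The Eisenstein series are as follows.

| $k$ | 4 | 6 | 8 | 10 | 14 |
|---|---|---|---|---|---|
| $E_k$ | $Q$ | $R$ | $Q^2$ | $QR$ | $Q^2R$ |
| $E_{14-k}$ | $QR$ | $Q^2$ | $R$ | $Q$ | $1$ |
| $A_k$ | $240$ | $-504$ | $480$ | $-264$ | $-24$ |
| $A_k+744$ | $984$ | $240$ | $1224$ | $480$ | $720$ |

**(c)** If $f=\sum c(n)q^n$ is weakly holomorphic of weight $k$, then so is its Hecke transform
$$f|T_m=\sum_{n\in\mathbb Z}\Big(\sum_{d\mid(m,n)}d^{k-1}c(mn/d^2)\Big)q^n .$$

Define the integers
$$b_k(n)=[q^n]\,\frac{E_{14-k}}{\Delta}.$$

**Lemma 1.** *For all $m,n\ge1$,*
$$a_k(m,n)=-\sum_{d\mid(m,n)}(n/d)^{k-1}\,b_k(mn/d^2),\tag{1}$$
$$[q^n](E_kj)+n^{k-1}b_k(n)=C_k\,\sigma_{k-1}(n).\tag{2}$$

*Proof.* A weakly holomorphic form $h$ of weight 2 has constant term zero. Indeed, with $\rho=e^{2\pi i/3}$, the constant term is $\int_\rho^{\rho+1}h\,d\tau$, and $\tau\mapsto-1/\tau$ preserves $h\,d\tau$ while swapping the endpoints. Taking $h=f_{k,m}E_{14-k}/\Delta$ gives
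$$a_k(m,1)=-b_k(m).$$

By (c), $f_{k,1}|T_m=m^{k-1}q^{-m}+O(q)$. By (b), this form is $m^{k-1}f_{k,m}$. Therefore
$$m^{k-1}a_k(m,n)=\sum_{d\mid(m,n)}d^{k-1}a_k(1,mn/d^2).$$
The case $n=1$ shows that $a_k(1,N)=-N^{k-1}b_k(N)$ for all $N\ge1$. Substituting this into the right side gives (1).

By (b) again, $E_kj=f_{k,1}+(A_k+744)E_k$. Comparing coefficients of $q^n$ gives (2). ∎

## 3. Proof of Theorem A

**Proposition 2.** *If $p\in\{2,3,5\}$ divides $n\ge1$, then $p^{\epsilon_{k,p}}$ divides $b_k(n)$.*

*Proof.* For $i\ge0$ define the integers
$$x_i=[q^n]\,\frac{Q^i}{\Delta},\qquad y_i=[q^n]\,\frac{Q^iR}{\Delta}.$$
The numbers to be studied are
$$\big(b_4(n),\,b_6(n),\,b_8(n),\,b_{10}(n),\,b_{14}(n)\big)=(y_1,\,x_2,\,y_0,\,x_1,\,x_0).$$
Since $j=Q^3/\Delta$, the five cases of (2) read
$$\begin{aligned}
x_4+n^{3}\,y_1&=\phantom{-}2^7\cdot3^2\cdot5\cdot41\;\sigma_3(n), &\qquad&(\mathrm H_4)\\
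y_3+n^{5}\,x_2&=-2^7\cdot3^3\cdot5\cdot7\;\sigma_5(n), &&(\mathrm H_6)\\
x_5+n^{7}\,y_0&=\phantom{-}2^8\cdot3^3\cdot5\cdot17\;\sigma_7(n), &&(\mathrm H_8)\\
y_4+n^{9}\,x_1&=-2^8\cdot3^2\cdot5\cdot11\;\sigma_9(n), &&(\mathrm H_{10})\\
y_5+n^{13}x_0&=-2^7\cdot3^3\cdot5\;\sigma_{13}(n). &&(\mathrm H_{14})
\end{aligned}$$
We have $Q\equiv1\pmod{2^4\cdot3\cdot5}$ and $R\equiv1\pmod{3^2}$. Below, each congruence between power series is turned into one among the $x_i$ and $y_i$ by multiplying by $Q^i/\Delta$ and taking the coefficient of $q^n$.

**The case $p=5$.** Work modulo 5. Since $Q\equiv1$, relations $(\mathrm H_4)$ and $(\mathrm H_{10})$ give $x_i\equiv x_4\equiv0$ and $y_i\equiv y_4\equiv0$ for all $i$.

**The case $p=2$.** Since $(Q-1)^2\equiv0\pmod{2^8}$, both $(x_i)$ and $(y_i)$ are arithmetic progressions modulo $2^8$. If two consecutive terms of such a progression are divisible by $2^7$, then its $i$th term modulo $2^8$ depends only on the parity of $i$.

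By $(\mathrm H_{10})$ and $(\mathrm H_{14})$, we have $2^8\mid y_4$ and $2^7\mid y_5$. Hence
$$2^8\mid y_0,\qquad 2^7\mid y_1 .$$
Inserting this into $(\mathrm H_4)$ and $(\mathrm H_8)$ gives $2^7\mid x_4$ and $2^8\mid x_5$. Hence
$$2^7\mid x_0,\qquad 2^8\mid x_1,\qquad 2^7\mid x_2 .$$

**The case $p=3$.** Work modulo 27. The relations (H) give $y_3\equiv x_5\equiv y_5\equiv0$ and $9\mid x_4$.

Since $(Q-1)(R-1)\equiv0$, the residue of $y_i-x_i$ is independent of $i$. It vanishes for $i=5$, so $y_i\equiv x_i$ for all $i$.

Since $27\mid1728$ and $(R-1)^2\equiv0$, we have $Q^3\equiv R^2\equiv2R-1$. Thus $x_{i+3}\equiv2y_i-x_i\equiv x_i$. It follows that
$$x_0\equiv y_0\equiv y_3\equiv0,\qquad x_2\equiv x_5\equiv0,\qquad x_1\equiv y_1\equiv x_4 .$$
So 27 divides $x_0$, $y_0$ and $x_2$, and 9 divides $x_1$ and $y_1$. ∎

*Proof of Theorem A.* Let $d\mid(m,n)$, so that $v_p(d)\le\min\{v_p(m),v_p(n)\}$. Then $p^e$ divides $(n/d)^{k-1}$. Since $v_p(m)\ne v_p(n)$, we also have $p\mid mn/d^2$. By Proposition 2, every term of (1) is divisible by $p^{e+\epsilon_{k,p}}$. ∎

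## 4. Supplement: proof of Theorem B

We first show that, for $p\in\{2,3,5\}$ and $p\mid n$,
$$b_k(n)\equiv C_k\,\sigma_{k+1}(n)\pmod{p^{\epsilon_{k,p}+1}}.\tag{3}$$
Keep the notation of §3 and write $\sigma_r=\sigma_r(n)$. For $r\ge1$, the residue of $\sigma_r$ modulo $p$ depends only on $r$ modulo $p-1$.

By Proposition 2, the terms $n^{k-1}b_k(n)$ in (H) are divisible by $2^{10}$, $3^5$ or $5^4$, according as $p=2$, $3$ or $5$. They therefore vanish for all the moduli used below.

**The case $p=5$.** Work modulo 25, where
$$(C_4,C_6,C_8,C_{10},C_{14})\equiv(10,15,20,5,20).$$
Then (H) gives $(x_4,x_5)\equiv(10\sigma_3,20\sigma_3)$ and $(y_3,y_4)\equiv(15\sigma_1,5\sigma_1)$. Since $(Q-1)^2\equiv0$, both sequences are arithmetic progressions. Hence
$$(y_1,x_2,y_0,x_1,x_0)\equiv(10\sigma_1,\,15\sigma_3,\,20\sigma_1,\,5\sigma_3,\,20\sigma_3),$$
which is (3).

**The case $p=2$.** Modulo $2^8$, §3 gives $y_1\equiv y_5\equiv2^7\sigma_1$ and $x_0\equiv x_2\equiv x_4\equiv2^7\sigma_1$. This settles $k=4,6,14$.

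By §3, $2^8$ also divides $y_2$ and $x_3$. Since $(Q^2-1)^2\equiv0\pmod{2^9}$, we get
$$y_0\equiv2y_2-y_4\equiv2^8\sigma_1,\qquad x_1\equiv2x_3-x_5\equiv2^8\sigma_1\pmod{2^9}.$$
This settles $k=8,10$.

**The case $p=3$.** Modulo 27, §3 gives $y_1\equiv x_4\equiv C_4\sigma_3$ and $x_1\equiv y_4\equiv C_{10}\sigma_9$. This settles $k=4,10$.

Now work modulo 81, where
$$(C_4,C_6,C_8,C_{10},C_{14})\equiv(45,-27,27,45,-27).$$
Put $s=27\sigma_1$, so that $3s\equiv0$. Then (H) gives $(y_3,x_5,y_5)\equiv(-s,s,-s)$. It also gives $x_4\equiv y_4$, because $\sigma_3\equiv\sigma_9\pmod 9$.

Since $(Q-1)^2(R-1)\equiv0$, the differences $\delta_i=y_i-x_i$ form an arithmetic progression. From $\delta_4\equiv0$ and $\delta_5\equiv s$ we get $\delta_i\equiv(i-1)s$. Next,
$$\frac{Q^{i+3}}{\Delta}=\frac{Q^iR^2}{\Delta}+1728\,Q^i\equiv\frac{Q^i(2R-1)}{\Delta}+1728 .$$
Thus $x_{i+3}\equiv x_i+2\delta_i$, and so $y_{i+3}\equiv x_i+3\delta_i\equiv x_i$. Therefore
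$$x_2\equiv y_5\equiv-s,\qquad x_0\equiv y_3\equiv-s,\qquad y_0=x_0+\delta_0\equiv s .$$
This settles $k=6,14,8$ and proves (3).

**General $m$ and $n$.** Suppose $v_p(m)\neq v_p(n)$, and let $m',n'$ be the prime-to-$p$ parts of $m,n$. In (1), the terms with $v_p(d)<\min\{v_p(m),v_p(n)\}$ vanish modulo $p^{e+\epsilon_{k,p}+1}$. Applying (3) to the other terms gives
$$a_k(m,n)\equiv-p^eC_k\,S\pmod{p^{e+\epsilon_{k,p}+1}},\qquad S=\sum_{d\mid(m',n')}(n'/d)^{k-1}\sigma_{k+1}(m'n'/d^2).$$
It remains to find $S$ modulo $p$. Since $p-1$ divides $2k$, we have $u^{1-k}\equiv u^{k+1}\pmod p$ for $p\nmid u$. The classical identity $\sum_{d\mid(a,b)}d^r\sigma_r(ab/d^2)=\sigma_r(a)\sigma_r(b)$ now yields
$$S\equiv (n')^{k-1}\sigma_{k+1}(m')\sigma_{k+1}(n')\equiv\sigma_{k+1}(m')\sigma_{k-1}(n')\equiv\sigma_{k+1}(m)\sigma_{k-1}(n)\pmod p .$$
This proves Theorem B. ∎
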